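\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Wess}{W_{\mathrm{ess}}}

\title{Shifted majorization and Vidal's theorem\\ in infinite dimensions, the exact case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vidal's theorem gives the optimal probability of converting one entangled pure state into another by local operations and classical communication. For infinite Schmidt rank it is known to survive if the output need only approximate the target.

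We determine the optimal probability of exact conversion, by protocols with discrete messages, for every pair of pure states on separable Hilbert spaces. Vidal's tail sums must be replaced by finite windows whose right endpoint is shifted. The resulting number can take any value in $[0,1]$ even when Nielsen's majorization condition holds. We also estimate the optimum with $N$ measurement outcomes from both sides, with constants independent of the dimension.

We then decide when conversion with certainty is possible, apart from one borderline case, and we settle that case for targets with geometrically decaying Schmidt coefficients. The construction rests on an idea of Loreaux and Weiss from Schur--Horn theory, that a shift between partial sums can be traded for dimensions of a kernel.
\end{abstract}

\section{Introduction}

Two parties who share a pure state of a finite dimensional system can change it by local operations and classical communication (LOCC), and majorization decides which changes are possible. Let $\xi$ and $\eta$ list, in decreasing order, the squared Schmidt coefficients of the initial and the desired state. Nielsen \cite{Nie} showed that the conversion can be made with certainty exactly when
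\[
\sum_{j=1}^n\xi_j\le\sum_{j=1}^n\eta_j\qquad\text{for all } n,
\]
which is written $\xi\prec\eta$. Vidal \cite{Vid} found the best probability of success when this fails.

The question makes sense in any dimension. Let $H$ be a Hilbert space with orthonormal basis $\{e_j\}_{j\ge1}$. A \emph{Schmidt sequence} is a nonincreasing nonnegative sequence $\xi$ with sum $1$. Up to local partial isometries, every unit vector of $H\otimes H$ has the form $\psi_\xi=\sum_j\sqrt{\xi_j}\,e_j\otimes e_j$.

A \emph{protocol} from $\xi$ to $\eta$ is a rooted tree, started in the state $\psi_\xi$. At each node one of the parties, Alice or Bob, makes a measurement with finitely or countably many Kraus operators and announces the outcome. Some leaves are declared successful, and at each of them the state must be a multiple of $\psi_\eta$. No bound is placed on the depth. Local ancillas, noise and discarding are covered, since a local operation on a separable space has a countable Kraus decomposition, and announcing the Kraus index does no harm. Let $P(\xi,\eta)$ be the supremum of the probability of success, and let $P_N(\xi,\eta)$ be the supremum over protocols with at most $N$ successful leaves.

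\begin{theorem}[Nielsen \cite{Nie}, Vidal \cite{Vid}]\label{thm:vidal}
If the Schmidt sequences $\xi,\eta$ are finitely supported, then $P(\xi,\eta)$ is attained and equals
\[
T(\xi,\eta):=\inf_{m\ge0}\frac{\sum_{j>m}\xi_j}{\sum_{j>m}\eta_j}.
\]
\end{theorem}

We use the notation $T(\xi,\eta)$ for all Schmidt sequences. It is at most $1$, with equality exactly when $\xi\prec\eta$. Infinite support is the usual situation for continuous variable systems; for instance, every entangled pure Gaussian state has infinite Schmidt rank. Our purpose is to compute $P(\xi,\eta)$ with no restriction on the supports.

\paragraph{Notation.}
We write $c_0^*$ for the nonincreasing sequences tending to zero. Put $\xi(m,n]=\sum_{m<j\le n}\xi_j$ and $\xi(m,\infty)=\sum_{j>m}\xi_j$, and let $\xi^{(M)}=(\xi_{M+1},\xi_{M+2},\dots)$. Empty sums are $0$. Empty infima and ratios with denominator $0$ are $\infty$. Inequalities between sequences are entrywise. For an injection $\pi:\supp\eta\to\mathbb N$, the sequence $\pi\eta$ has entry $\eta_j$ at $\pi(j)$ and zeros elsewhere.

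The partial isometry orbit $\mathcal V(A)$ of a positive operator $A$ consists of the operators $UAU^*$ for which $U^*U$ is the range projection of $A$. Thus $\diag(\pi\eta)\in\mathcal V(\diag\eta)$. We identify $\sum c_{ij}e_i\otimes e_j$ with the Hilbert--Schmidt matrix $C=(c_{ij})$, so that $X\otimes Y$ acts by $C\mapsto XCY^{\mathsf T}$.

\paragraph{Recent history.}
Owari, Braunstein, Nemoto and Murao \cite{OBNM} extended the theorems of Nielsen and Vidal to infinite dimensions by relaxing the task: the output need only be arbitrarily close to the target. Further approximate versions of Nielsen's theorem appear in \cite{Mas} and, for von Neumann algebras, in \cite{CKLT,LSWW}.

For exact conversion there is a reformulation in terms of operators. It goes back to Lo and Popescu \cite{LP} and Nielsen, and a general version for conversion with certainty is given in \cite{LSWW} and \cite[Theorem 7.10]{vL}. We prove the form we need.

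\begin{lemma}\label{lem:operator}
There is a protocol from $\xi$ to $\eta$ whose successful leaves have probabilities $t_k$ if and only if
\[
\sum_k t_kA_k\le\diag\xi\qquad\text{for some }A_k\in\mathcal V(\diag\eta).
\]
In that case one measurement by Alice, followed by a partial isometry by Bob, suffices.
\end{lemma}

\begin{proof}
Suppose the inequality holds with $A_k=U_k(\diag\eta)U_k^*$. Douglas's factorization lemma, applied to a column operator, gives $X_k$ with $\sum X_k^*X_k\le I$ and
$X_k\diag\sqrt\xi=\sqrt{t_k}\,(\diag\sqrt\eta)\,U_k^*$.
Alice completes $\{X_k\}$ to a measurement, and on outcome $k$ Bob applies $U_k^{\mathsf T}$. The result is $\sqrt{t_k}\,\psi_\eta$.

Conversely, let $C$ be the unnormalized state at a node and let $C_i$ be the states at its children. If Alice acts then $\sum C_i^*C_i=C^*C$, and if Bob acts then $\sum C_iC_i^*=CC^*$. Using polar decompositions in the second case, we get in both cases
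$C^*C=\sum U_iC_i^*C_iU_i^*$,
where $U_i$ maps $(\ker C_i)^\perp$ isometrically into $(\ker C)^\perp$. Compose these isometries along each branch. At the $k$-th successful leaf $C^*C=t_k\diag\eta$, and the inequality follows.
\end{proof}

The lemma does not say which pairs $\xi,\eta$ admit such operators. If $\xi\prec\eta$, the Schur--Horn theorems of Arveson--Kadison \cite{AK} and Kaftal--Weiss \cite{KW} make $\xi$ the diagonal of an element of $\mathcal V(\diag\eta)$. Averaging over the diagonal unitaries then writes $\diag\xi$ as an \emph{integral} over that orbit. This corresponds to a message with a continuum of values (compare \cite{Asa}), and we shall see that the integral cannot in general be replaced by a sum.

For a prescribed finite list of weights, the possible sums are governed by Horn's recursive inequalities. See \cite{BLT} for compact operators and \cite{DH} for the connection with LOCC. Kalton and Sukochev \cite{KS} use window sums for a problem in the opposite direction, that of dominating a sequence by a finite mixture of rearrangements of another. To our knowledge no formula for $P(\xi,\eta)$ has been available.

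Our starting point is the work of Loreaux and Weiss \cite{LW} on the diagonals of a unitary orbit, as opposed to those of its closure. They say that $\xi$ is \emph{$p$-majorized} by $\eta$ if $\xi\prec\eta$ and $\xi(0,n+p]\le\eta(0,n]$ for all large $n$. They show that such a shift allows $p$ dimensions of kernel to be filled by mixing coordinates two at a time \cite[Section 2]{LW}. We use the same exchange between shift and dimension, with a shift that varies along the sequence.

\paragraph{Main results.}
Corollary~\ref{cor:main} states that for all Schmidt sequences
\begin{equation}\label{eq:main}
P(\xi,\eta)=\lim_{\delta\downarrow0}\ \inf_{\substack{0\le m<n\\ \eta_n>0}}
\frac{\sum\{\xi_j:\ j>m,\ \xi_j\ge\delta\eta_n\}}{\eta_{m+1}+\dots+\eta_n}.
\end{equation}
Interchanging the limit and the infimum would give Vidal's number $T(\xi,\eta)$. The interchange is legitimate for Gaussian states (Corollary~\ref{cor:gauss}), but in general $P$ can take any value in $[0,1]$ while $T=1$ (Example~\ref{ex:anyvalue}). The parameter $\delta$ corresponds to the reciprocal of the number of outcomes, and Corollary~\ref{cor:main} bounds $P_N$ from both sides accordingly.

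Section~\ref{sec:attain} asks when the supremum is attained. Theorem~\ref{thm:noncritical} decides whether conversion with certainty is possible, unless a certain tail invariant equals $1$. Theorem~\ref{thm:geometric} removes this exception when $\sup\eta_{n+1}/\eta_n<1$, which includes the two-mode squeezed vacuum. For general targets we leave attainment in the borderline case undecided; formula \eqref{eq:main} itself has no exceptions.

\section{Shifted windows (sufficiency)}

\begin{definition}\label{def:window}
For $\xi,\eta\in c_0^*$, $\delta>0$ and $n\in\supp\eta$, let $\nu_\delta(n)$ be the number of indices $j$ with $\xi_j\ge\delta\eta_n$. Put
\[
W_\delta(\xi,\eta)=\inf_{\substack{0\le m<n\\ \eta_n>0}}\frac{\xi(m,\nu_\delta(n)]}{\eta(m,n]},
\qquad
W(\xi,\eta)=\lim_{\delta\downarrow0}W_\delta(\xi,\eta).
\]
\end{definition}

The limit exists because $W_\delta$ increases as $\delta$ decreases, and it is the right side of \eqref{eq:main}. The window of $\xi$ ends $p=\nu_\delta(n)-n$ places after that of $\eta$. Taking $m=n-1$ shows that $W_\delta>0$ forces $p\ge0$ for every $n$, that is, $\xi\ge\delta\eta$. Conversely,
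\begin{equation}\label{eq:pointwise}
\xi\ge\delta\eta\quad\Longrightarrow\quad W_\delta(\xi,\eta)\ge\delta.
\end{equation}

\begin{remark}\label{rem:strategy}
We want to place $\lambda\eta$ under $\xi$ by averaging $N$ injections. Three things are needed. Coordinate $i$ should receive mass at most about $\xi_i$. It should receive at most one entry of $\eta$ from each injection. Finally, it should receive no entry much larger than $\xi_i$, since an entry that is used at all is used with frequency at least $1/N$.

Pouring $\lambda\eta$ into $\xi$ from left to right meets the first and third requirements, but may crowd many small entries into one coordinate. The shift between the two sequences of partial sums counts the dimensions left unused so far. In the spirit of \cite{LW}, we spend these dimensions by exchanges between two places at a time.
\end{remark}

\begin{proposition}\label{prop:fractional}
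Let $\xi,\eta\in c_0^*$ with $\eta\ne0$, let $\delta>0$ and $0<\epsilon\le1$, and suppose $\lambda:=W_\delta(\xi,\eta)>0$. There is a nonnegative matrix $Q=(q_{ij})$, with $i\in\supp\xi$ and $j\in\supp\eta$, such that
\begin{enumerate}
\item[\rm(i)] the column sums are $1$ and the row sums are at most $1$;
\item[\rm(ii)] $\lambda(Q\eta)_i\le(1+\epsilon)\xi_i$ for every $i$;
\item[\rm(iii)] $q_{ij}>0$ implies $\xi_i\ge\epsilon\delta\eta_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: pouring.}
Write $\nu=\nu_\delta$, $s_i=\xi(0,i]$ and $J_i=(s_{i-1},s_i]$. Put $r_0=0$, and for $j\in\supp\eta$ put
\[
r_j=\max\{r_{j-1}+\lambda\eta_j,\ s_j\},\qquad K_j=(r_j-\lambda\eta_j,\ r_j].
\]
The intervals $K_j$ are disjoint and ordered from left to right. The left endpoint of $K_j$ is at least $s_{j-1}$, and the right endpoint is at least $s_j$. Solving the recursion, and using $\nu(n)\ge n$ and the definition of $\lambda$, we find
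\[
r_n=\max_{0\le m\le n}\bigl(s_m+\lambda\eta(m,n]\bigr)\le s_{\nu(n)}.
\]
Hence each $K_j$ lies in $\bigcup_iJ_i$, and
\begin{equation}\label{eq:meet}
K_j\cap J_i\ne\emptyset\quad\Longrightarrow\quad j\le i\ \text{ and }\ \xi_i\ge\delta\eta_j.
\end{equation}

\emph{Step 2: the shift is nonnegative.}
Define step functions on $\bigcup_i J_i$ as follows. Let $\beta=1/\xi_i$ on $J_i$. Let $\alpha=1/(\lambda\eta_j)$ on $K_j$, and let $\alpha=0$ outside $\bigcup_j K_j$. Then $\beta$ is nondecreasing. We claim that
\begin{equation}\label{eq:shift}
p(u):=\int_0^u(\beta-\alpha)\ge0.
\end{equation}
If $u$ lies a fraction $\theta$ of the way along $K_j$, then $u\ge(1-\theta)s_{j-1}+\theta s_j$. Therefore $\int_0^u\beta\ge j-1+\theta=\int_0^u\alpha$. Outside the intervals $K_j$ the function $p$ increases, so the claim follows.

Cut each $J_i$ at the endpoints of the $K_j$, and call the pieces \emph{cells}. By \eqref{eq:meet}, each $J_i$ contains finitely many cells. A cell $c$ has a length $\ell_c$, and $\alpha,\beta$ take constant values $\alpha_c,\beta_c$ on it. Call $c$ \emph{loose} if $\alpha_c<\beta_c$ and \emph{crowded} if $\alpha_c>\beta_c$.

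There are numbers $f_{cd}\ge0$, for each loose $c$ lying to the left of a crowded $d$, such that
\begin{equation}\label{eq:flow}
\sum_cf_{cd}=\ell_d(\alpha_d-\beta_d),\qquad
\sum_df_{cd}\le\ell_c(\beta_c-\alpha_c).
\end{equation}
Indeed, treat the crowded cells from left to right. Inequality \eqref{eq:shift} at the right endpoint of $d$ says that the earlier loose cells have enough left to meet the demand of $d$. Every such pair satisfies
\begin{equation}\label{eq:order}
\alpha_c<\beta_c\le\beta_d<\alpha_d.
\end{equation}

\emph{Step 3: exchanges.}
Fill each cell $c\subset K_j$ with mass $\ell_c$ of color $j$, and fill each remaining cell $c$ with mass $\ell_c$ of a blank color. Say that mass $x$ of color $j$ has \emph{dimension} $x/(\lambda\eta_j)$, and that blank mass has dimension $0$. Each color $j$ has total dimension $1$, and cell $c$ starts with dimension $\ell_c\alpha_c$.

For each pair $(c,d)$ make one of two moves, always drawing on the original contents of the cells.
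\begin{itemize}
\item If $\alpha_d\le\beta_c/\epsilon$, exchange mass $f_{cd}/(\alpha_d-\alpha_c)$ of $c$ for the same mass of $d$.
\item If $\alpha_d>\beta_c/\epsilon$, move mass $f_{cd}/\alpha_d$ from $d$ to $c$, and move nothing back.
\end{itemize}
By \eqref{eq:order}, a move takes at most $f_{cd}/(\alpha_d-\beta_d)$ from $d$ and at most $f_{cd}/(\beta_c-\alpha_c)$ from $c$. By \eqref{eq:flow}, no cell gives away more than it originally held. So all the moves can be made simultaneously. Let $q_{ij}$ be the dimension of color $j$ found in $J_i$ afterwards.

Each color is conserved, so the column sums of $Q$ are $1$. Either move transfers dimension exactly $f_{cd}$ from $d$ to $c$. Thus every cell $c$ ends with dimension at most $\ell_c\beta_c$. Summing over the cells of $J_i$ gives a row sum of at most $1$, which proves (i).

Only moves of the second kind increase the mass in a cell. They add to $c$ at most $(\epsilon/\beta_c)\sum_df_{cd}\le\epsilon\ell_c$. The mass in $J_i$ that is not blank equals $\lambda(Q\eta)_i$, and (ii) follows.

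Mass that stays in place or moves to the left satisfies (iii) by \eqref{eq:meet}. If color $j$ moves to the right, from $c\subset J_i$ to $d\subset J_{i'}$, then the move is of the first kind. Hence $1/\xi_{i'}=\beta_d<\alpha_d\le1/(\epsilon\xi_i)$, and $\xi_{i'}>\epsilon\xi_i\ge\epsilon\delta\eta_j$.
\end{proof}

Property (iii) allows $Q$ to be replaced by a finite average. The rounding in the next proof is the one devised by Shmoys and Tardos \cite{ST} for scheduling problems.

\begin{theorem}\label{thm:sufficiency}
Under the hypotheses of Proposition~\ref{prop:fractional}, for every $N\ge1$ there are injections $\pi_1,\dots,\pi_N$ with
\begin{equation}\label{eq:rounded}
\frac1N\sum_{k=1}^N\pi_k\eta\le\Bigl(\frac{1+\epsilon}{\lambda}+\frac1{\epsilon\delta N}\Bigr)\xi.
\end{equation}
Consequently, if $0\le t<W(\xi,\eta)$, then $\frac tN\sum_{k=1}^N\pi_k\eta\le\xi$ for some $N$ and some injections $\pi_k$.
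\end{theorem}

\begin{proof}
Take $Q$ from the proposition. For each $i$, lay down consecutive intervals $I_{i1},I_{i2},\dots$ of lengths $Nq_{i1},Nq_{i2},\dots$, starting at $0$. They lie in $[0,N]$. Call the pairs $(i,l)$ with $1\le l\le N$ \emph{slots}, and join $j$ to $(i,l)$ when $I_{ij}\cap[l-1,l]$ has positive length.

By (iii), each $j$ is joined to finitely many slots. Any $s$ indices $j$ own intervals of total length $sN$, so together they are joined to at least $sN$ slots. Apply Hall's marriage theorem for families of finite sets to $N$ copies of each $j$. It assigns to each $j$ exactly $N$ slots joined to it, with no slot used twice.

Fix $i$. If $(i,1)$ is assigned to $j$, then $\eta_j\le\xi_i/(\epsilon\delta)$ by (iii). If $(i,l+1)$ is assigned to $j$, then $[l-1,l]$ is covered by intervals $I_{ij'}$ with $j'\le j$, and so
\[
\eta_j\le\sum_{j'}\bigl|I_{ij'}\cap[l-1,l]\bigr|\,\eta_{j'}.
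\]
The entries assigned to the slots of $i$ therefore add up to at most $\xi_i/(\epsilon\delta)+N(Q\eta)_i$.

Form a bipartite multigraph with one edge from $j$ to $i$ for each slot of $i$ assigned to $j$. Each $j$ has degree $N$ and each $i$ has degree at most $N$. By K\H{o}nig's edge coloring theorem, which extends to countable graphs by compactness, the edges split into $N$ matchings. Each matching covers every $j$ and so defines an injection $\pi_k$. Now (ii) gives \eqref{eq:rounded}.

For the last assertion choose $\delta$ with $W_\delta>t$, then $\epsilon$ small, and then $N$ large.
\end{proof}

\section{Product Kraus operators (necessity)}

The successful leaves of a protocol give countably many product operators $X_k\otimes Y_k$ with
\begin{equation}\label{eq:separable}
\sum_kX_k^*X_k\otimes Y_k^*Y_k\le I,\qquad
(X_k\otimes Y_k)\psi_\xi=z_k\psi_\eta,\qquad t_k=|z_k|^2.
\end{equation}
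We use nothing else about the protocol, so the bound also holds for separable operations with countably many product Kraus operators. The argument refines the finite dimensional one of Gheorghiu and Griffiths \cite{GG}. They remove the largest Schmidt coefficients by a rank estimate; we also remove the smallest by a norm estimate.

\begin{theorem}\label{thm:necessity}
If \eqref{eq:separable} holds, then for every $\delta>0$
\[
\sum_k\bigl(\sqrt{t_k}-\sqrt\delta\bigr)_+^2\le W_\delta(\xi,\eta).
\]
\end{theorem}

\begin{proof}
Fix $m<n$ with $\eta_n>0$. Write $\diag\sqrt\xi=C_1+C_2+C_3$, where $C_1$ keeps the entries with $j\le m$, $C_2$ keeps those with $m<j\le\nu_\delta(n)$, and $C_3$ keeps the rest. Then $X_kC_1Y_k^{\mathsf T}$ has rank at most $m$. Since $\|X_k\|\,\|Y_k\|\le1$, we also have $\|X_kC_3Y_k^{\mathsf T}\|\le\sqrt{\delta\eta_n}$.

The three operators $X_kC_lY_k^{\mathsf T}$ add up to $z_k\diag\sqrt\eta$. For $1\le j\le n-m$, Weyl's inequalities for singular values give
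\[
s_j(X_kC_2Y_k^{\mathsf T})\ge\sqrt{t_k\eta_{m+j}}-\sqrt{\delta\eta_n}
\ge\bigl(\sqrt{t_k}-\sqrt\delta\bigr)\sqrt{\eta_{m+j}}.
\]
Take positive parts, square, and sum over $j$ and $k$. The first relation in \eqref{eq:separable}, applied to the vector $C_2$, yields
\[
\eta(m,n]\sum_k\bigl(\sqrt{t_k}-\sqrt\delta\bigr)_+^2
\le\sum_k\|X_kC_2Y_k^{\mathsf T}\|_2^2
\le\|C_2\|_2^2=\xi(m,\nu_\delta(n)].\qedhere
\]
\end{proof}

Together, Theorems~\ref{thm:sufficiency} and~\ref{thm:necessity} give our main result.

\begin{corollary}[Exact Vidal theorem]\label{cor:main}
For all Schmidt sequences $\xi,\eta$,
\[
P(\xi,\eta)=\lim_{N\to\infty}P_N(\xi,\eta)=W(\xi,\eta).
\]
Moreover, for all $N\ge1$ and $0<\epsilon\le1$,
\begin{equation}\label{eq:twosided}
W_{4/(\epsilon^2N)}(\xi,\eta)-\epsilon\ \le\ P_N(\xi,\eta)\ \le\ W_{\epsilon^2/(4N)}(\xi,\eta)+\epsilon.
\end{equation}
The lower bound is achieved with a single message from Alice to Bob.
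\end{corollary}

\begin{proof}
Taking $m=0$ and letting $n$ exhaust $\supp\eta$ shows that $W_\delta\le1$. Let $\delta=4/(\epsilon^2N)$ and $\lambda=W_\delta$. The lower bound is trivial if $\lambda=0$. Otherwise apply Theorem~\ref{thm:sufficiency} with $\epsilon/2$ in place of $\epsilon$, and then Lemma~\ref{lem:operator}, to get
\[
P_N\ge\Bigl(\frac{1+\epsilon/2}{\lambda}+\frac\epsilon2\Bigr)^{-1}\ge\frac\lambda{1+\epsilon}\ge\lambda-\epsilon.
\]
In particular $\lim_NP_N\ge W$. Letting $\delta\downarrow0$ in Theorem~\ref{thm:necessity} gives $P\le W$ by monotone convergence.

If there are at most $N$ successful leaves, with total probability $t$, then Theorem~\ref{thm:necessity} and Minkowski's inequality give $\sqrt t\le\sqrt{W_\delta}+\sqrt{N\delta}$ for every $\delta>0$. Since $t,W_\delta\le1$, it follows that $t\le W_\delta+2\sqrt{N\delta}$. Take $\delta=\epsilon^2/(4N)$.
\end{proof}

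Thus, given a tolerance $\epsilon$ in the probability, the function $\delta\mapsto W_\delta$ determines the number of outcomes required up to a factor depending only on $\epsilon$. This applies to finite Schmidt rank as well.

The difference between $P$ and $T$ comes entirely from the far tails. Passing to $\xi^{(M)},\eta^{(M)}$ restricts the infimum in Definition~\ref{def:window} to $m\ge M$. Hence the following limit is nondecreasing:
\[
\Wess(\xi,\eta):=\lim_{M\to\infty}W(\xi^{(M)},\eta^{(M)})\in[0,\infty].
\]

\begin{proposition}\label{prop:min}
For all Schmidt sequences, $P=\min\{T,\Wess\}$. If $\eta$ has infinite support, then $\Wess\ge\liminf\xi_n/\eta_n$, and $P=T$ whenever $\xi_n/\eta_n$ converges in $[0,\infty]$.
\end{proposition}

\begin{proof}
For fixed $m$ with $\eta_{m+1}>0$,
\[
\frac{\xi(m,\nu_\delta(m+1)]}{\eta(m,\infty)}
\le\inf_{\substack{n>m\\ \eta_n>0}}\frac{\xi(m,\nu_\delta(n)]}{\eta(m,n]}
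\le\frac{\xi(m,\infty)}{\eta(m,\infty)},
\]
and the left side tends to the right side as $\delta\downarrow0$. So for every $M$
\[
W(\xi,\eta)=\min\Bigl\{\min_{m<M}\frac{\xi(m,\infty)}{\eta(m,\infty)},\ W(\xi^{(M)},\eta^{(M)})\Bigr\}.
\]
Let $M\to\infty$ to obtain the first assertion. The second follows from \eqref{eq:pointwise}, and the third then follows from $T\le\limsup\xi_n/\eta_n$.
\end{proof}

\begin{example}\label{ex:anyvalue}
For every $c\in[0,1]$ there are Schmidt sequences with $\xi\prec\eta$ and $P(\xi,\eta)=c$.

Let the $s$-th block of $\eta$ be $h_s(1,\gamma_s,\dots,\gamma_s)$, of length $s+2$. Here $\gamma_s=(s+2)^{-2}$, $h_{s+1}=\gamma_sh_s$, and $h_1$ is chosen to make the total sum $1$. The mean of this block is $h_s\mu_s$, where $\mu_s\to0$. Let the $s$-th block of $\xi$ be
\[
c\,h_s\Bigl(\frac{1+\gamma_s}2,\frac{1+\gamma_s}2,\gamma_s,\dots,\gamma_s\Bigr)+(1-c)\,h_s(\mu_s,\dots,\mu_s).
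\]
Each block of $\xi$ is an average of permutations of the same block of $\eta$, so $\xi\prec\eta$. If $\pi$ interchanges the first two places of every block, then $\frac c2(\eta+\pi\eta)\le\xi$, and so $P\ge c$.

Now fix $\delta$, let $n$ be the first index of block $s$, and let $m=n-1$. For large $s$ we have $\nu_\delta(n)\le n+1$. Hence $W_\delta\le c(1+\gamma_s)+2\mu_s$, and letting $s\to\infty$ gives $P\le c$. Note also that $\inf\xi_n/\eta_n\le c/2$. Thus for $0<c<1$ the optimum lies strictly between the bound from \eqref{eq:pointwise} and Vidal's number.
\end{example}

An entangled pure Gaussian state with finitely many modes is locally equivalent to a product of two-mode squeezed vacua and unentangled modes \cite{BR}. Its Schmidt sequence is therefore the decreasing rearrangement of
\begin{equation}\label{eq:gauss}
\prod_{l=1}^d(1-e^{-\omega_l})e^{-\omega_lk_l},\qquad k_1,\dots,k_d\in\{0,1,2,\dots\},
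\end{equation}
for some $d\ge1$ and $\omega_l>0$.

\begin{corollary}\label{cor:gauss}
If $\xi$ and $\eta$ both have the form \eqref{eq:gauss}, with possibly different parameters, then $P(\xi,\eta)=T(\xi,\eta)$.
\end{corollary}

\begin{proof}
Let $d,\omega$ be the parameters of $\xi$, and put $v=d!\prod\omega_l$. The number of $k$ with $\omega\cdot k\le E$ lies between $E^d/v$ and $(E+\sum\omega_l)^d/v$. Hence $-\log\xi_n=(vn)^{1/d}+O(1)$, and similarly for $\eta$. So $\xi_n/\eta_n$ tends to $0$, tends to $\infty$, or stays between two positive constants. By Proposition~\ref{prop:min}, it remains to prove $W\ge T$ when $\eta\le C\xi$ for some constant $C$.

Let $S=\omega\cdot k$, where $k$ has the distribution \eqref{eq:gauss}. Generate $S$ by adding $\omega_1$ a geometric number of times, then $\omega_2$, and so on. When the running total first exceeds $E\ge0$, it is at most $E+\max\omega_l$. By lack of memory, what remains to be added is stochastically dominated by $S$. Therefore
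\[
\Pr(S>E+t)\le\rho(t)\Pr(S>E),\qquad\text{where }\rho(t):=\Pr(S>t-\max\omega_l)\to0.
\]
With $\xi_n=\xi_1e^{-E}$, this says that the entries of $\xi$ below $e^{-t}\xi_n$ add up to at most $\rho(t)\,\xi(n,\infty)$. For $\delta=e^{-t}/C$ and $m<n$ we obtain $\xi(m,\nu_\delta(n)]\ge(1-\rho(t))\,\xi(m,\infty)$. Thus $W_\delta\ge(1-\rho(t))T$, and we let $t\to\infty$.
\end{proof}

\section{Attaining the optimum}\label{sec:attain}

For a nonnegative summable sequence $x$, let $\mathcal M(x)$ be the set of countable convex combinations of the sequences $\pi x$. If $y\in\mathcal M(x)$, then $\mathcal M(y)\subset\mathcal M(x)$.

For $0<\lambda\le1$, put $\eta^\lambda=\lambda\eta+(1-\lambda)(1,0,0,\dots)$. This is a Schmidt sequence with the same support as $\eta$, and $\eta^\lambda\ge\lambda\eta$. By Lemma~\ref{lem:operator},
\begin{equation}\label{eq:reduce}
\xi\in\mathcal M(\eta^\lambda)\quad\Longrightarrow\quad\text{some protocol from $\xi$ to $\eta$ succeeds with probability }\lambda.
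\end{equation}

We shall reach $\xi$ by the classical transfers of Hardy, Littlewood and P\'olya. If $0<f\le x_j-x_i$, then interchanging the entries $j$ and $i$ with probability $f/(x_j-x_i)$ moves, on average, the amount $f$ from $j$ to $i$. The next lemma says which transfers to make.

\begin{lemma}\label{lem:transfers}
Let $\xi$ be a Schmidt sequence and let $x\ge0$ have sum $1$. Suppose that $g(n):=x(0,n]-\xi(0,n]\ge0$ for all $n$. For $j<i$ put
\[
f_{ji}=\Bigl(\min_{j\le k<i}g(k)-\max\{g(j-1),g(i)\}\Bigr)_+.
\]
Then $\sum_if_{ji}=(x_j-\xi_j)_+$ and $\sum_jf_{ji}=(\xi_i-x_i)_+$, and for $p\ge1$
\begin{equation}\label{eq:long}
\sum_{i\ge j+p}f_{ji}\le\bigl(g(j-1+p)-g(j-1)\bigr)_+.
\end{equation}
The edges $\{j,i\}$ with $f_{ji}>0$ split into two classes, each a union of vertex disjoint stars.
\end{lemma}

\begin{proof}
For $y>0$ the set $\{k:g(k)>y\}$ is finite and omits $0$. The number $f_{ji}$ is the measure of the set of $y$ for which $\{j,\dots,i-1\}$ is one of its maximal intervals. Such an interval begins at $j$ exactly when $g(j-1)\le y<g(j)$, and ends at $i-1$ exactly when $g(i)\le y<g(i-1)$. This gives the two sums. If the interval begins at $j$ and $i\ge j+p$, then $g(j-1)\le y<g(j-1+p)$, which gives \eqref{eq:long}.

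The two sums show that no vertex is both a left and a right endpoint of edges. Put an edge in the first class if $g(i)\le g(j-1)$, and in the second otherwise. In the first class $j$ determines $i$, as the first index after $j$ with $g(i)\le g(j-1)$. In the second class $i$ determines $j$, since $j-1$ is the last index before $i$ at which $g\le g(i)$. So each class is a disjoint union of stars.
\end{proof}

\begin{theorem}\label{thm:noncritical}
If $T(\xi,\eta)<\Wess(\xi,\eta)$, then $P(\xi,\eta)=T(\xi,\eta)$ and the supremum is attained. In particular, if $\Wess(\xi,\eta)\ne1$, then $\psi_\xi$ can be converted into $\psi_\eta$ with certainty if and only if
\[
\xi\prec\eta\qquad\text{and}\qquad\Wess(\xi,\eta)>1.
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:min}, only attainment needs proof. We may assume $\lambda:=T>0$, and then $\xi\prec\eta^\lambda$. Choose $M\ge1$ with $W(\xi^{(M)},\eta^{(M)})>\lambda$. Theorem~\ref{thm:sufficiency}, applied to these tails, gives $x\in\mathcal M(\eta^\lambda)$ with
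\[
x_j=\eta^\lambda_j\quad(j\le M),\qquad x_j\le\xi_j\quad(j>M).
\]
(If $\eta^{(M)}=0$, take $x=\eta^\lambda$.) We have $g(n)\ge0$ for $n\le M$ by majorization, and for $n\ge M$ because $g(n)=\xi(n,\infty)-x(n,\infty)$. So Lemma~\ref{lem:transfers} applies.

Only finitely many $j$ satisfy $x_j>\xi_j$. Treat them one at a time, and keep writing $x$ for the current sequence. When the turn of $j$ comes, every $i$ with $f_{ji}>0$ has $x_i\le\xi_i\le\xi_j$. Hence $x_j-x_i\ge x_j-\xi_j=\sum_{i'}f_{ji'}$, and the numbers $f_{ji}/(x_j-x_i)$ have sum at most $1$. Interchange $j$ with $i$ with these probabilities, and otherwise do nothing. This countable mixture makes all the transfers out of $j$. After finitely many such stages we reach $\xi$. Thus $\xi\in\mathcal M(\eta^\lambda)$, and \eqref{eq:reduce} applies.
\end{proof}

In the borderline case infinitely many stars must be handled by a single discrete random choice. The tool is a coupling fact of a kind known from random number generation; see \cite{Li}.

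\begin{lemma}\label{lem:coupling}
Let $\{\mu_s\}$ be probability measures on $\{0,1,2,\dots\}$ with $\sup_s\mu_s[p,\infty)\to0$ as $p\to\infty$. Then a single countable probability space carries random variables with all the laws $\mu_s$.
\end{lemma}

\begin{proof}
By the hypothesis, there are increasing integers $n_r\ge r$ such that
\[
\sum_i2^{-n_r}\lfloor2^{n_r}\mu_s(i)\rfloor\ge1-2^{-r}\qquad\text{for all $s$ and all }r\ge1.
\]
Let the space have $2^{n_r-r}$ atoms of mass $2^{-n_r}$ at each level $r\ge1$. Given $s$, assign values to the atoms level by level, never letting the mass assigned to $i$ exceed $\mu_s(i)$. Before level $r$, the assigned masses are multiples of $2^{-n_r}$ with total $1-2^{1-r}$. The displayed inequality therefore leaves room for all atoms of level $r$. In the end the total mass is $1$, so each $i$ receives exactly $\mu_s(i)$.
\end{proof}

For geometrically decaying targets, a constant shift $p$ suffices, as in \cite{LW}.

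\begin{theorem}\label{thm:geometric}
Suppose $0<\eta_{n+1}\le q\eta_n$ for all $n$, where $q<1$. Then for every Schmidt sequence $\xi$
\[
P(\xi,\eta)=\lim_{p\to\infty}\ \inf_{m\ge0}\frac{\xi_{m+1}+\dots+\xi_{m+p}}{\eta(m,\infty)},
\]
and the supremum is attained. In particular, conversion with certainty is possible if and only if this limit is $1$.
\end{theorem}

\begin{proof}
Call the limit $\lambda$. Taking $m=0$ shows that $\lambda\le1$. We use repeatedly that $\eta(m,\infty)\le\eta_{m+1}/(1-q)$.

\emph{Step 1: $P\le\lambda$.}
Fix $\delta>0$, $0<\gamma<1-q$ and $p\ge1/(\delta\gamma(1-q))$. Given $m$, let $n$ be the last index with $\eta_n\ge\gamma\eta_{m+1}$. If $\nu_\delta(n)\le m+p$, then
\[
\xi(m,m+p]\ge W_\delta\,\eta(m,n]\ge W_\delta\Bigl(1-\frac\gamma{1-q}\Bigr)\eta(m,\infty).
\]
Otherwise $\xi(m,m+p]\ge p\delta\gamma\eta_{m+1}\ge\eta(m,\infty)$. Since $W_\delta\le1$, both cases give $\lambda\ge W_\delta(1-\gamma/(1-q))$. Letting $\gamma,\delta\downarrow0$ yields $\lambda\ge W=P$.

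\emph{Step 2: long transfers are uniformly rare.}
We may assume $\lambda>0$. The sequence $x=\eta^\lambda$ also satisfies $x_{n+1}\le qx_n$, and by \eqref{eq:reduce} it suffices to prove $\xi\in\mathcal M(x)$. By the definition of $\lambda$, and because $\xi(0,p]\to1$, there are $\epsilon_p\in[0,1]$ tending to $0$ with
\[
\xi(m,m+p]\ge(1-\epsilon_p)\,x(m,\infty)\qquad\text{for all }m\ge0.
\]
In particular $\xi\prec x$, so Lemma~\ref{lem:transfers} applies, and $g(m+p)-g(m)\le\epsilon_px_{m+1}/(1-q)$.

Put $\theta_{ji}=f_{ji}/(x_j-x_i)$ and $C=(1-q)^{-2}$. Since $x_j-x_i\ge(1-q)x_j$, inequality \eqref{eq:long} gives
\begin{equation}\label{eq:rowtight}
\sum_{i\ge j+p}\theta_{ji}\le C\epsilon_p\qquad\text{for every }j.
\end{equation}
Now fix $i$, and list the indices $j$ with $f_{ji}>0$ as $j_0>j_1>\cdots$. Each has $x_j>\xi_j\ge\xi_i\ge f_{ji}$. Hence $x_{j_k}\ge q^{-k}\xi_i$ and $\theta_{j_ki}\le Cq^k$. Together with \eqref{eq:rowtight}, this yields
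\begin{equation}\label{eq:coltight}
\sum_{j\le i-p}\theta_{ji}\le\epsilon_p':=C\sum_{k\ge0}\min\{\epsilon_p,q^k\}\qquad\text{for every }i.
\end{equation}
Here $C\epsilon_p\le\epsilon'_p$ and $\epsilon'_p\to0$.

\emph{Step 3: making the transfers.}
Choose $p_0$ with $\epsilon'_{p_0}\le\frac12$, and call an edge \emph{long} if $i-j\ge p_0$. Toss a fair coin to select one of the two classes in Lemma~\ref{lem:transfers}. In each star of that class choose at most one long edge, taking $\{j,i\}$ with probability $2\theta_{ji}$, and interchange its endpoints. These probabilities have sum at most $1$ in each star, by \eqref{eq:rowtight} and \eqref{eq:coltight}.

Label the choice in a star by $i-j$, or by $0$ if no edge is chosen. The same two inequalities show that the laws of these labels satisfy the hypothesis of Lemma~\ref{lem:coupling}. So all the choices can be made on one countable probability space. The average of the resulting permutations of $x$ lies in $\mathcal M(x)$, and it is $x$ with all long transfers made.

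The remaining edges form $p_0-1$ matchings, one for each value of $i-j$. Treat the matchings in turn. Until the transfer $f_{ji}$ is made, the current sequence $y$ has $y_j\ge\xi_j+f_{ji}$ and $y_i\le\xi_i\le\xi_j$. Thus $f_{ji}/(y_j-y_i)\le1$. Lemma~\ref{lem:coupling}, applied to laws on $\{0,1\}$, realizes all transfers of one matching by a countable mixture of permutations. After the last matching we have reached $\xi$.
\end{proof}

For the two-mode squeezed vacuum $\eta_n=(1-q)q^{n-1}$, the theorem reads
\[
P(\xi,\eta)=\lim_{p\to\infty}\ \inf_{m\ge0}\ q^{-m}(\xi_{m+1}+\dots+\xi_{m+p}).
\]
Without a hypothesis on the target, the supremum need not be attained.

\begin{example}\label{ex:notattained}
Let the $s$-th block of $\eta$ be $h_s(1+1/s,1,\dots,1)$, of length $s+1$, where $h_s$ is a normalizing constant times $3^{-s}$. Let $\xi$ replace each block by its mean. Then $\xi\prec\eta$ and $\xi_n/\eta_n\to1$, so $P(\xi,\eta)=1$ by Proposition~\ref{prop:min}.

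Suppose some protocol succeeds with certainty. By Lemma~\ref{lem:operator} and equality of traces, $\diag\xi=\sum t_kA_k$, where $t_k>0$, $\sum t_k=1$ and $A_k\in\mathcal V(\diag\eta)$. Let $m$ be the last index of a block, and let $E_m$ project onto the first $m$ basis vectors. Ky Fan's inequality gives $\Tr(E_mA_k)\le\eta(0,m]$. The weighted average of these traces is $\xi(0,m]=\eta(0,m]$, so equality holds for every $k$. Since $\eta_m>\eta_{m+1}$, this forces $E_m$ to be the spectral projection of $A_k$ for its $m$ largest eigenvalues.

Hence each $A_k$ is block diagonal, and its $s$-th block is $h_s(I+R_{k,s}/s)$ for a rank one projection $R_{k,s}$. Comparing blocks gives $\sum_kt_kR_{k,s}=I/(s+1)$. Thus $t_k\le1/(s+1)$ for every $s$, a contradiction.
\end{example}

This example and the trivial pair $\xi=\eta$ of infinite support both have $T=\Wess=1$, and only the second admits conversion with certainty. So these two numbers cannot decide the case excluded from Theorem~\ref{thm:noncritical}.

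\end{document}
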